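\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\operatorname{GL}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title[Maximum $2$-scattered subspaces: a short proof]{A short proof of the existence of maximum $2$-scattered subspaces of $V(r,q^6)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of the theorem of Bartoli, Ghiandoni, Giannoni,
Marino and Neri that $V(r,q^6)$ contains a maximum $2$-scattered
$\F_q$-subspace for all $q$ and all $r\ge3$. The case $r=3$ is
classical. For every $r\ge4$ we show that
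$\{x+\varepsilon Sx^q:x\in\F_{q^2}^r\}$ is such a subspace, where
$\varepsilon\in\F_{q^6}\setminus\F_{q^2}$ and $S$ is the companion
matrix of a primitive polynomial of degree $r$ over $\F_q$. The proof
is elementary linear algebra and is the same for all $q$ and all
$r\ge4$. In particular it gives explicit examples for $r=4$, where
existence for all $q$ had required a long counting argument and a
computer search.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Fix a prime power $q$, and write $V(r,q^n)$ for a vector space of
dimension $r$ over $\F_{q^n}$. Given $1\le h<r$, an $\F_q$-subspace $U$
is $h$-scattered when its $\F_{q^n}$-span is the whole space and
$\dim_{\F_q}(U\cap H)\le h$ for all $\F_{q^n}$-subspaces $H$ of
dimension $h$. The case $h=1$ goes back to Blokhuis and Lavrauw
\cite{BL2000}. Their bound $\dim_{\F_q}U\le rn/2$ is attained whenever
$rn$ is even, by the constructions in
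\cite{BL2000,BBL2000,BGMP2018,CMPZ2017}.

The general notion is due to Csajb\'ok, Marino, Polverino and Zullo,
who showed that $\dim_{\F_q}U\le rn/(h+1)$ if $n\ge h+1$
\cite[Theorem~2.3]{CMPZ2021}. In case of equality $U$ is called
maximum. They also constructed maximum examples for all $r$ divisible
by $h+1$. Through the correspondence of \cite{ZZ2021,MNT2023}, the
existence problem in the other dimensions is a question about linear
maximum rank distance (MRD) codes whose length is not a multiple of
$n$.

We consider the case $(n,h)=(6,2)$. Bartoli, Ghiandoni, Giannoni and
Marino \cite{BGGM2025} found examples with $r=4$ and $q$ an odd power
of $2$. The same authors and Neri \cite{BGGMN2026} then settled all $q$
and all $r\ge3$ by taking direct sums of examples in dimensions $3$,
$4$ and $5$. For $r=5$, and for all larger $r$ coprime to $6$, they use
the subspaces
\begin{equation}\label{eq:old-family}
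 \{x+\varepsilon sx^{q^r}:x\in\F_{q^{2r}}\}\subseteq\F_{q^{6r}},
 \qquad \varepsilon\in\F_{q^6}\setminus\F_{q^2},\quad
 s\in\F_{q^r}\setminus\F_q.
\end{equation}
The longest part of their proof concerns $r=4$. There they bound the
number of unsuitable parameters in a second family, which proves
existence for $q\ge3$, and they treat $q=2$ by computer.

Two later papers deal with arbitrary $h$ in large dimensions. For
$(n,h)=(6,2)$, the probabilistic construction of Giannoni and Neri
\cite[Theorem~1.1]{GN2026} applies when $r\ge5$, and the explicit
construction of Giannoni \cite[Theorem~1.5]{Giannoni2026} applies when
$r>18$. Neither reaches $r=4$.

In this paper we show that the family \eqref{eq:old-family}, once
written with matrices, works in every dimension $r\ge4$, and that this
can be checked directly from the definition. We obtain a short proof of
the main theorem of \cite{BGGMN2026}.

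\begin{theorem}[{\cite[Theorem~1.1]{BGGMN2026}}]\label{thm:main}
Let $q$ be any prime power and let $r\ge3$. Then $V(r,q^6)$ contains a
$2$-scattered $\F_q$-subspace of $\F_q$-dimension $2r$, that is, a
maximum one.
\end{theorem}
\begin{proof}
For $r=3$ we use the standard example
$\{(x,x^q,x^{q^2}):x\in\F_{q^6}\}$ of \cite[Example~2.5]{CMPZ2021},
which has dimension six. Its vectors in a given two-dimensional
$\F_{q^6}$-subspace correspond to roots of a nonzero polynomial
$a_0X+a_1X^q+a_2X^{q^2}$, so there are at most $q^2$ of them. This
gives both the intersection condition and the spanning condition.
For $r\ge4$, apply Theorem~\ref{thm:construction} below to the matrix
of Lemma~\ref{lem:primitive}.
\end{proof}

To describe the construction, let a bar denote the $q$-th power on
$\F_{q^2}$, applied entrywise to column vectors and matrices. For
$\varepsilon\in\F_{q^6}\setminus\F_{q^2}$ and $S\in\GL_r(q)$, put
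\begin{equation}\label{eq:family}
 U_S=\{x+\varepsilon S\overline x:x\in\F_{q^2}^r\}
 \subseteq\F_{q^6}^r.
\end{equation}

\begin{theorem}\label{thm:construction}
Let $r\ge4$, and suppose that every irreducible factor over $\F_q$ of
the characteristic polynomial of $S^2$ has degree at least four. Then,
for each $\varepsilon\in\F_{q^6}\setminus\F_{q^2}$, the subspace $U_S$
is $2$-scattered in $\F_{q^6}^r$ and has $\F_q$-dimension $2r$.
\end{theorem}

The hypothesis ensures that the semilinear map $P(x)=S\overline x$ has
no invariant subspace of dimension $1$, $2$ or $3$. We show that a
failure of the $2$-scattered condition would produce one. Suppose that
$x_1,x_2,x_3$ are independent over $\F_q$, while the vectors
$x_i+\varepsilon P(x_i)$ are dependent over $\F_{q^6}$. Each $3\times3$
minor of the matrix with columns $x_i+XP(x_i)$ is then a scalar
multiple of the cubic minimal polynomial of $\varepsilon$ over
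$\F_{q^2}$. If the $x_i$ are independent over $\F_{q^2}$, comparing
constant and leading coefficients shows that their span is invariant.
If they are dependent, a few lines give an invariant line or plane.
The proof uses no counting of parameters, computation, duality or
direct sums.

The argument has two close predecessors. Besides the family
\eqref{eq:old-family}, we take from \cite{BGGMN2026} the idea of
separating cases by the $\F_{q^2}$-span of a three-dimensional
$\F_q$-space. There it is a space of scalars, obtained by trace
duality, whereas here it is the space of vectors
$\langle x_1,x_2,x_3\rangle_{\F_q}$. Giannoni \cite{Giannoni2026}
builds scattered subspaces from irreducible semilinear maps. In
particular, \cite[Theorem~1.1]{Giannoni2026} treats subspaces of the
same shape as \eqref{eq:family} for $r=2$ and $h=1$, by expanding a
$2\times2$ determinant over a subfield of index two. Our argument is a
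cubic counterpart of that computation.

Section~\ref{sec:preliminaries} proves two standard facts needed for
the choice of $S$, and Section~\ref{sec:construction} proves
Theorem~\ref{thm:construction}. This completes the proof of
Theorem~\ref{thm:main}. Section~\ref{sec:codes} describes the resulting
codes, and Section~\ref{sec:problems} raises two questions.

\section{Semilinear maps and invariant subspaces}\label{sec:preliminaries}

We write $\chi_M$ for the characteristic polynomial of a square matrix
$M$. For $S\in\GL_r(q)$, the map
\[
 P:\F_{q^2}^r\longrightarrow\F_{q^2}^r,\qquad P(x)=S\overline x,
\]
is additive and satisfies $P(\lambda x)=\overline\lambda P(x)$ for
$\lambda\in\F_{q^2}$. An $\F_{q^2}$-subspace $Z$ is \emph{invariant} if
$P(Z)\subseteq Z$. It suffices to check this on a spanning set of $Z$.
The argument for the next lemma is well known; compare
\cite[proof of Lemma~8.1]{BGGMN2026} and
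\cite[Section~2.1]{Giannoni2026}.

\begin{lemma}\label{lem:invariant}
If there is an invariant subspace of dimension $d\ge1$, then
$\chi_{S^2}$ has a factor of degree $d$ in $\F_q[X]$.
\end{lemma}
\begin{proof}
Let the columns of $A$ be a basis of the subspace. Then
$S\overline A=AM$ for a $d\times d$ matrix $M$ over $\F_{q^2}$.
Conjugating gives $SA=\overline A\,\overline M$, and so
$S^2A=AM\overline M$. Hence $\chi_{M\overline M}$ divides $\chi_{S^2}$.
The conjugate of the polynomial $\chi_{M\overline M}$ is
$\chi_{\overline MM}=\chi_{M\overline M}$, so its coefficients belong
to $\F_q$.
\end{proof}

\begin{lemma}\label{lem:primitive}
Let $s$ generate $\F_{q^r}^*$, and let $S$ represent multiplication by
$s$ in an $\F_q$-basis of $\F_{q^r}$. Then $\chi_{S^2}$ is irreducible
over $\F_q$, of degree $r$.
\end{lemma}
\begin{proof}
The order of $s^2$ is at least $(q^r-1)/2>q^{r/2}-1$, so $s^2$ lies in
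no proper subfield of $\F_{q^r}$. Its minimal polynomial over $\F_q$
therefore has degree $r$ and equals $\chi_{S^2}$.
\end{proof}

\section{The construction in dimensions at least four}\label{sec:construction}

Let $r\ge4$. The element $\varepsilon$ has degree three over
$\F_{q^2}$, so
\begin{equation}\label{eq:decomposition}
 \F_{q^6}^r=\F_{q^2}^r\oplus\varepsilon\F_{q^2}^r
                     \oplus\varepsilon^2\F_{q^2}^r.
\end{equation}
Fix $\kappa\in\F_{q^2}\setminus\F_q$, and define
\[
 u(x)=x+\varepsilon P(x)\qquad(x\in\F_{q^2}^r).
\]
The map $u$ is $\F_q$-linear, with image $U_S$.

\begin{lemma}\label{lem:dimension}
The map $u$ is injective, and for all $x\in\F_{q^2}^r$,
\begin{equation}\label{eq:span}
 \langle u(x),u(\kappa x)\rangle_{\F_{q^6}}
 =\langle x,P(x)\rangle_{\F_{q^6}}.
\end{equation}
Consequently $\dim_{\F_q}U_S=2r$ and
$\langle U_S\rangle_{\F_{q^6}}=\F_{q^6}^r$.
\end{lemma}
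\begin{proof}
The first component of $u(x)$ in \eqref{eq:decomposition} is $x$, so
$u$ is injective. Equality \eqref{eq:span} follows from
$u(\kappa x)=\kappa x+\overline\kappa\varepsilon P(x)$ and
$\kappa\ne\overline\kappa$. It shows that the span of $U_S$ contains
$\F_{q^2}^r$.
\end{proof}

For the next two lemmas, suppose that $W\le\F_{q^2}^r$ is a
three-dimensional $\F_q$-subspace and that $u(W)$ lies in a
two-dimensional $\F_{q^6}$-subspace $H$. Put
$Z=\langle W\rangle_{\F_{q^2}}$. Since $\dim_{\F_q}W=3$, the dimension
of $Z$ over $\F_{q^2}$ is two or three.

\begin{lemma}\label{lem:three}
If $\dim_{\F_{q^2}}Z=3$, then $Z$ is invariant.
\end{lemma}
\begin{proof}
Take an $\F_q$-basis $x_1,x_2,x_3$ of $W$, and form the $r\times3$
matrices
\[
 A=(x_1\mid x_2\mid x_3),\qquad B=(P(x_1)\mid P(x_2)\mid P(x_3))
\]
over $\F_{q^2}$. The matrix $A$ has rank three, whereas
$A+\varepsilon B$ has rank at most two because its columns lie in $H$.

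Let $m(X)$ be the minimal polynomial of $\varepsilon$ over $\F_{q^2}$,
a monic cubic. For a set $I$ of three row indices, let $A_I$ and $B_I$
be the corresponding submatrices. The polynomial
$\det(A_I+XB_I)\in\F_{q^2}[X]$ has degree at most three and vanishes at
$\varepsilon$, and its coefficient of $X^3$ is $\det B_I$. Hence
$\det(A_I+XB_I)=m(X)\det B_I$. Setting $X=0$ gives
\[
 \det A_I=m(0)\det B_I\qquad\text{for all }I.
\]

Now let $z$ be a column of $B$. By expansion along the last column,
each $4\times4$ minor of $(A\mid z)$ is $m(0)$ times the corresponding
minor of $(B\mid z)$, and is therefore zero. Thus $z$ belongs to the
column space $Z$ of $A$, and $P(Z)\subseteq Z$.
\end{proof}

\begin{lemma}\label{lem:two}
If $\dim_{\F_{q^2}}Z=2$, then $Z$ contains a nonzero invariant
subspace.
\end{lemma}
\begin{proof}
Over $\F_q$, both $W$ and $\kappa^{-1}W$ are three-dimensional
subspaces of the four-dimensional space $Z$. So there is $x\ne0$ with
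$x,\kappa x\in W$, and \eqref{eq:span} shows that $H$ contains
\[
 Y=\langle x,P(x)\rangle_{\F_{q^2}}.
\]
If $Y$ has dimension one, then $\langle x\rangle_{\F_{q^2}}$ is
invariant. Otherwise $H=Y\oplus\varepsilon Y\oplus\varepsilon^2Y$,
since both sides have dimension six over $\F_{q^2}$. For every $w\in W$
we have $w+\varepsilon P(w)\in H$, and \eqref{eq:decomposition} gives
$w\in Y$ and $P(w)\in Y$. Hence $Z=Y$ and $P(Z)\subseteq Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Lemma~\ref{lem:dimension} gives the dimension and the spanning
condition. Suppose that $\dim_{\F_q}(U_S\cap H)\ge3$ for a
two-dimensional $\F_{q^6}$-subspace $H$. Then $u(W)\subseteq H$ for
some three-dimensional $\F_q$-subspace $W$. By Lemmas~\ref{lem:three}
and~\ref{lem:two}, there is an invariant subspace of dimension $1$, $2$
or $3$. By Lemma~\ref{lem:invariant}, $\chi_{S^2}$ has a factor of that
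degree over $\F_q$, contrary to the hypothesis.
\end{proof}

\begin{remark}
Let $X^4-c_3X^3-c_2X^2-c_1X-c_0$ be a primitive polynomial over $\F_q$.
Its companion matrix gives the maximum $2$-scattered subspace of
$V(4,q^6)$ formed by the vectors
\[
 (x_0,x_1,x_2,x_3)
 +\varepsilon\,(c_0x_3^q,\ x_0^q+c_1x_3^q,\ x_1^q+c_2x_3^q,\
                 x_2^q+c_3x_3^q),\qquad x_i\in\F_{q^2}.
\]
For $q=2$ one may use $X^4+X+1$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:construction} also contains
\cite[Theorem~1.3]{BGGMN2026}, which says that all the subspaces
\eqref{eq:old-family} are maximum $2$-scattered for $r\ge5$ coprime to
$6$. For such $r$, an $\F_q$-basis of $\F_{q^r}$ is also a basis of
$\F_{q^{2r}}$ over $\F_{q^2}$ and of $\F_{q^{6r}}$ over $\F_{q^6}$. In
these coordinates \eqref{eq:old-family} becomes $U_S$, where $S$
represents multiplication by $s$. Since $r$ is odd, $s^2\notin\F_q$.
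The degree of $s^2$ divides $r$ and so is at least five, and
$\chi_{S^2}$ is a power of the minimal polynomial of $s^2$.
\end{remark}

\section{The associated MRD codes}\label{sec:codes}

The rank of a vector over $\F_{q^6}$ is the dimension of the
$\F_q$-span of its entries. A $[2r,r,d]_{q^6/q}$ code is an
$r$-dimensional $\F_{q^6}$-subspace of $\F_{q^6}^{2r}$ in which the
least rank of a nonzero vector is $d$. For $r\ge3$, the Singleton bound
\cite{Delsarte1978} reads $6r\le2r(7-d)$. Thus $d\le4$, and the code is
MRD when $d=4$.

With $S$ as in Theorem~\ref{thm:construction}, let $\mathcal C_S$ be
the row space of
\[
 G=(D\mid N),\qquad D=I_r+\varepsilon S,\qquad
 N=\kappa I_r+\overline\kappa\varepsilon S.
\]
The following extends the statement about codes in
\cite[Proposition~9.1]{BGGMN2026} from dimensions coprime to $6$ to all
$r\ge4$. The computation of the dual is taken from there.

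\begin{corollary}
The code $\mathcal C_S$ is MRD with parameters $[2r,r,4]_{q^6/q}$, and
$\mathcal C_S^\perp=\mathcal C_SQ$ for some $Q\in\GL_{2r}(q)$.
\end{corollary}
\begin{proof}
The columns of $G$ are the vectors $u(e_i)$ and $u(\kappa e_i)$, where
$e_1,\ldots,e_r$ is the standard basis. They form an $\F_q$-basis of
$U_S$, so $G$ has rank $r$. A square matrix is similar to its
transpose, so $S^{\mathsf T}=RSR^{-1}$ for some $R\in\GL_r(q)$. Then
\[
 (-N^{\mathsf T}\mid D^{\mathsf T})=RGQ,\qquad
 Q=\begin{pmatrix}0&R^{-1}\\-R^{-1}&0\end{pmatrix}.
\]
This matrix has rank $r$, and its rows are orthogonal to those of $G$
because $DN=ND$. Hence $\mathcal C_S^\perp=\mathcal C_SQ$, and the two
codes have the same minimum rank.

A nonzero vector of $\mathcal C_S^\perp$ of rank at most three could be
written as $\alpha_1z_1+\alpha_2z_2+\alpha_3z_3$, with
$\alpha_i\in\F_{q^6}$ and independent $z_i\in\F_q^{2r}$. The three
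vectors $Gz_i^{\mathsf T}\in U_S$ would be independent over $\F_q$ and
dependent over $\F_{q^6}$, which Theorem~\ref{thm:construction}
excludes.
\end{proof}

\section{Open problems}\label{sec:problems}

For $r=4$, we have not determined whether $U_S$ is equivalent to any of
the subspaces in \cite{BGGM2025} or \cite[Theorem~1.2]{BGGMN2026}. Our
proof bypasses the latter family, and so gives no information on the
number of its members that are $2$-scattered.

The next case with $n=2(h+1)$ is $(n,h)=(8,3)$, where the existence
results of \cite{CMPZ2021,GN2026} leave out $r\in\{5,6,7,9\}$. Taking
$\varepsilon$ of degree four over $\F_{q^2}$ in \eqref{eq:family} does
not work. Indeed, if $x$ and $P(x)$ are independent over $\F_{q^2}$,
then $u$ maps the four-dimensional $\F_q$-space
$\langle x,P(x)\rangle_{\F_{q^2}}$ into the span of $x$, $P(x)$ and
$P^2(x)$. We ask whether a longer sum of iterates of $P$, of the kind
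used in \cite{Giannoni2026}, covers these four dimensions.

\end{document}
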